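# Local scaling laws for domain branching: the full Landau–Lifshitz energy, and sharp constants in the reduced model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ried and Román proved a local energy scaling law for minimisers of a reduced, sharp-interface model of a uniaxial ferromagnet. We prove this law for the full Landau–Lifshitz energy, uniformly in the quality factor $Q\ge Q_0>0$ and at all depths down to the material length scale. We also sharpen their theorem in the reduced model. The energy in every wide column is given by a universal constant up to an error of surface order, and near the sample surface the wall and field energies are asymptotically equal.

## 1. Introduction

Points are $(x,z)\in\mathbb R^d\times\mathbb R$, vectors are $v=(v',v_z)$, and $\nabla'$ is the gradient in $x$. We write $S_\ell(a)\subset\mathbb R^d$ for the open cube with side $\ell$ and centre $a$, and $S_\ell=S_\ell(0)$. Given $\sigma>0$, put $\omega(t)=\sigma^{1/3}t^{2/3}$.

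**The Landau–Lifshitz model.** Let $d\ge2$, the physical case being $d=2$, and let $\Omega=\mathbb R^d\times(0,T)$. The magnetisation $m:\Omega\to\mathbb S^d$ is extended by zero. The field $h$ satisfies $\operatorname{div}(h+m)=0$ in $\mathbb R^{d+1}$. Both are $L$-periodic in $x$. One minimises $\int_{S_L\times\mathbb R}e$ over such pairs, where
$$e=1_\Omega\big(\delta^2|\nabla m|^2+Q|m'|^2\big)+|h|^2 .$$
The optimal $h$ is curl-free, so it is the stray field of $m$. We set $\sigma=\delta\sqrt Q$.

**The reduced model.** Let $d\ge1$. Now $m:S_L\times(0,T)\to\{\pm1\}$, the field $h$ is $\mathbb R^d$-valued, and $\partial_zm+\operatorname{div}h=0$. One requires $m(\cdot,z)\rightharpoonup0$ as $z\to0,T$, and periodic or zero-flux lateral conditions. The energy in a set $A$ is $E(A)=W(A)+F(A)$, with
$$W(A)=\sigma\int_A|\nabla'm|,\qquad F(A)=\frac12\int_A|h|^2 .$$
Otto and Viehmann [OV] derived this model from the first one in the limit $Q\to\infty$, $T/\sigma\to\infty$. It has no diffuse walls, no horizontal magnetisation, no vertical field and no exterior field.

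### Known results

The law $\sigma^{2/3}L^dT^{1/3}$ for the total energy goes back to Kohn–Müller [KM], Choksi–Kohn [CK] and Choksi–Kohn–Otto [CKO]; see [DKMO] for diffuse walls. For $d=2$, the normalised total energy has a limit [OV].

Local bounds in the reduced model are due to Conti [C] for $d=1$ (see [CDKZ] for unequal volume fractions) and to Viehmann [V] for $d=2$. The result in all dimensions is the following.

**Theorem RR** (Ried–Román [RR, Theorems 1.1 and 1.2]). *There are $c,C>0$, depending only on $d$, such that if $L\ge C\omega(T)$, every minimiser of the reduced model satisfies*
$$c\,\sigma^{2/3}\ell^dt^{1/3}\le E\big(S_\ell(a)\times(0,t)\big)\le C\sigma^{2/3}\ell^dt^{1/3}$$
*whenever $0<t\le T$, $\ell\ge C\omega(t)$ and $S_\ell(a)\subset S_L$.*

To my knowledge, no such local law was known for the Landau–Lifshitz model, and no sharp local asymptotics were known for the reduced model.

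### New results

**Theorem A.** *Let $d\ge2$ and $Q_0>0$. There are $c,C>0$, depending only on $d$ and $Q_0$, with the following property. Let $Q\ge Q_0$, $T\ge C\sigma$ and $L\ge C\omega(T)$, and let $(m,h)$ minimise the Landau–Lifshitz energy. Then for all $a\in\mathbb R^d$, $C\sigma\le t\le T$ and $\ell\ge C\omega(t)$,*
$$c\,\sigma^{2/3}\ell^dt^{1/3}\le\sigma\int_{S_\ell(a)\times(t/2,t)}|\nabla'm_z|\le\int_{S_\ell(a)\times(0,t)}e\le C\sigma^{2/3}\ell^dt^{1/3}.$$

Thus the wall area per unit volume at depth $t$ is of order $1/\omega(t)$, at every location. The theorem is uniform along the limit that produces the reduced model. It also covers $Q$ of order one, where that reduction is unavailable.

**Theorem B.** *Let $d\ge1$. There are $c_*,C>0$, depending only on $d$, such that if $L\ge C\omega(T)$, every minimiser of the reduced model satisfies the following. Let $0<t\le T$, $\ell\ge C\omega(t)$, $S_\ell(a)\subset S_L$ and $A=S_\ell(a)\times(0,t)$.*

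*(i) If $t=T$, then*
$$\left|\frac{E(A)}{\sigma^{2/3}\ell^dT^{1/3}}-c_*\right|\le C\frac{\omega(T)}{\ell},\qquad\left|\frac{W(A)}{E(A)}-\frac23\right|\le C\Big(\frac{\omega(T)}{\ell}\Big)^{1/2}.$$

*(ii) For every $t$,*
$$\left|\frac{W(A)}{E(A)}-\frac12\right|\le C\Big(\frac{\omega(t)}{\ell}\Big)^{2/7}+C\Big(\frac tT\Big)^{2/3}.$$

By reflection, both theorems also hold at the top surface.

The proof of Theorem A does not use Theorem RR. It is a compactness iteration in the style of Avellaneda–Lin [AL], run at all centres at once. Blow-up limits then live on an entire slab, where we prove a Liouville theorem (Proposition 5). Subtracting the height average of the field and screening the remaining flux in a boundary layer are ideas from [C, V, RR].

Theorem B takes Theorem RR as input. It follows the cut-and-paste and dilation strategy used for other models in [ACO, BJO]. Part (ii) localises an equipartition argument that goes back to [KM].

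## 2. Two constructions

We scale lengths so that $\sigma=1$. Constants in $\lesssim$ depend only on $d$ and $Q_0$. We write $\langle\cdot\rangle_P$ for the mean over $P$, $\mathbf e$ for the vertical unit vector and $\mathbf n$ for outer normals.

The normal trace of a divergence-free $L^2$ field on almost every coordinate hyperplane is given by its restriction. Faces of boxes are always chosen among these hyperplanes. For curl-free $G$ we use the standard estimate
$$|G(a)|\lesssim\langle|G|^2\rangle_{S_s(a)}^{1/2}+s\|\operatorname{div}G\|_\infty.\tag{1}$$

The first lemma is a version of the branching constructions in [KM, RR].

**Lemma 1 (rounding).** *Let $P\subset\mathbb R^d$ be a box with all sides at least $t^{2/3}$, and let $D=P\times(0,t)$. Let $f\in H^1((0,t);L^2(P))$ with $|f|\le1$, and put*
$$\mathcal R(f)=|P|t^{1/3}+t^{4/3}\int_D|\partial_zf|^2.$$

*(a) There are $\chi:D\to\{\pm1\}$ and $K\in L^2(D;\mathbb R^{d+1})$ with $K_z=0$ such that*
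$$\operatorname{div}\big[1_D\big((\chi-f)\mathbf e+K\big)\big]=0\ \text{ in }\mathbb R^{d+1},\qquad\int_D|\nabla'\chi|+\int_D|K|^2\lesssim\mathcal R(f).$$

*(b) If $t\ge1$ and we do not require $K_z=0$, the same holds with $\nabla\chi$ in place of $\nabla'\chi$.*

*Proof.* (a) Let $\mathcal P_0$ be a partition of $P$ into cells with sides in $[t^{2/3},2t^{2/3}]$, and let $\mathcal P_j$ be its $j$-th dyadic refinement. Put $s_j=2^{-j}t^{2/3}$ and $t_j=3^{-j}t/2$.

For $|g|\le1$, define $\Pi_jg$ on each cell of $\mathcal P_j$ to be $+1$ to the left of a hyperplane $\{x_1=\text{const}\}$ and $-1$ to its right, with the same mean as $g$. Note that $\Pi_{j+1}\Pi_j=\Pi_j$. Where $t_{j+1}\le\min(z,t-z)\le t_j$, set
$$\chi(\cdot,z)=\Pi_{j+1}\big((1-\lambda)\Pi_jf(\cdot,z)+\lambda f(\cdot,z)\big),\qquad\lambda=\frac{t_j-\min(z,t-z)}{t_j-t_{j+1}}.$$
Then $z\mapsto\chi(\cdot,z)$ is continuous in $L^1$. In the $j$-th layer, $\chi-f$ has mean zero on every cell $c\in\mathcal P_j$. Hence $\chi-f\rightharpoonup0$ as $z\to0,t$. Moreover
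$$\int_D|\nabla'\chi|\lesssim|P|\sum_jt_j/s_j\lesssim|P|t^{1/3}.$$

On a child $c'$ of $c$, the mean $\langle\Pi_jf\rangle_{c'}$ is a Lipschitz function of $\langle f\rangle_c$. So $\partial_z\chi(\cdot,z)$ is a uniform measure on a cross-section of $c'$, of total variation
$$\lesssim|c|\big(t_j^{-1}+\langle|\partial_zf|\rangle_c\big).\tag{2}$$
Since $\partial_z(\chi-f)$ has total mass zero on $c$, the Neumann problem gives $K$ with $\operatorname{div}K=-\partial_z(\chi-f)$ and no flux out of $c$. By the trace and Poincaré inequalities,
$$\int_c|K|^2\lesssim s_j^2\Big(|c|t_j^{-2}+\int_c|\partial_zf|^2\Big).$$
As $\sum_js_j^2/t_j\lesssim t^{1/3}$, this proves (a).

(b) On $\{\min(z,t-z)<1\}$, add $(\chi-1)\mathbf e$ to $K$ and replace $\chi$ by $1$. This costs $O(|P|)$. By (2), the new function satisfies
$$\int_D|\partial_z\chi|\lesssim|P|(1+\log t)+\int_D|\partial_zf|\lesssim\mathcal R(f).\qquad\square$$

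**Lemma 2 (screening).** *Let $P$ be a box with sides in $[r,2r]$. Let $b_0,b_1$ be functions on $P$ with $|b_0|\le\frac12$, $|b_1|\le1$ and $|\langle b_1\rangle_P|\le\frac14$. Put $f_0=(1-\frac zt)b_0+\frac ztb_1$. Let $\gamma\in L^2(\partial P\times(0,t))$ satisfy $\int_0^t\gamma\,dz=0$, and let $V\in H^1_0((0,t);L^2(P))$. Suppose that*
$$q(z):=-\langle V(\cdot,z)\rangle_P-\frac1{|P|}\int_0^z\!\int_{\partial P}\gamma$$
*satisfies $|q|\le\frac1{12}$. Then there are $f\in f_0+H^1_0((0,t);L^2(P))$ with $|f|\le1$ and a horizontal field $Y$ such that*
$$\operatorname{div}Y+\partial_z(f-f_0+V)=0,\qquad Y\cdot\mathbf n=\gamma,\qquad\int_0^tY\,dz=0,$$
$$\int|Y|^2+r^2\int|\partial_z(f-f_0)|^2\lesssim r\int\gamma^2+r^2\int|\partial_zV|^2.$$

*Proof.* Each set $P_\pm=\{\pm b_1\le\frac12\}$ has measure at least $|P|/6$. With $q_\pm$ the positive and negative parts of $q$, put
$$f=f_0+q_+\frac{|P|}{|P_+|}1_{P_+}-q_-\frac{|P|}{|P_-|}1_{P_-}.$$
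Since $\pm f_0\le\frac12$ on $P_\pm$, we have $|f|\le1$. Also $q(0)=q(t)=0$ and $\langle f-f_0\rangle_P=q$.

The Neumann problem for $Y(\cdot,z)$ is therefore solvable, and we take its gradient solution. The data have zero integral in $z$, so $Y$ does too. The estimate follows from the energy estimate for the Neumann problem and from
$$|P||q'|^2\lesssim r^{-1}\int_{\partial P}\gamma^2+\int_P|\partial_zV|^2.\qquad\square$$

## 3. Tools for the Landau–Lifshitz energy

In Sections 3–6, $(m,h)$ is a Landau–Lifshitz minimiser with $Q\ge Q_0$, $\delta^2=1/Q$, $T\ge1$ and $L\ge T^{2/3}$. Put
$$B=h+m,\qquad\mu(A)=\int_Ae,\qquad w=\frac1{1+Q},\qquad\kappa=Qw.$$
Then $\operatorname{div}B=0$, $\kappa\sim1$ and $w\sim1/Q$. Outside $\Omega$ we have $e=|B|^2$. Inside $\Omega$, the algebraic identity
$$Q|m'|^2+|B'-m'|^2=\kappa|B'|^2+w^{-1}|m'-wB'|^2\tag{3}$$
gives $e\ge\kappa|B'|^2+h_z^2$.

**Lemma 3 (comparison).** *Let $1\le t\le T$, let $S$ be a cube with side in $[t^{2/3},L)$, and let $D=S\times(0,t)$. Let $U=S\times(z_-,z_+)$ satisfy $U\cap\Omega=D$. Let $\tilde B\in L^2(U)$ be divergence-free, with the same normal trace as $B$. Let $f$ be as in Lemma 1, and let $p\in C^1(\bar S;\mathbb R^d)$ with $|p|\le1$. Then*
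$$\mu(U)^{1/2}\le\mathcal M^{1/2}+C\Big(\mathcal R(f)+\mu(N)+\int_D\big(|p|^4+|\nabla p|^2\big)\Big)^{1/2},$$
*where $N=\{y\in D:\operatorname{dist}(y,\Omega\setminus D)<1\}$ and*
$$\mathcal M=\int_D\big(\kappa|\tilde B'|^2+w|\tilde B'-p|^2+(\tilde B_z-f)^2\big)+\int_{U\setminus D}|\tilde B|^2.$$

*Proof.* Denote the bracket after $C$ by $\mathcal E$. Take $\chi,K$ from Lemma 1(b). Extend $\chi$ by zero and let $\chi_w$ be its mollification at scale $w$. Since $|\partial D|\lesssim\mathcal R(f)$,
$$\int\big(w|\nabla\chi_w|^2+w^{-1}|\chi_w-\chi|^2\big)\lesssim\mathcal R(f).$$
Set $\eta=\min(1,\operatorname{dist}(\cdot,\Omega\setminus D)/w)$ and $v=\eta\,(wp,\chi_w)+(1-\eta)m$. The set $D\cap\{\eta<1\}$ lies in $N$ and has measure $\lesssim w|\partial D|$. Hence
$$\int_D\big(w|\nabla v|^2+w^{-1}|v-(wp,\chi)|^2\big)\lesssim\mathcal E.\tag{4}$$

We now use the projection argument of Hardt–Kinderlehrer–Lin [HKL]. For $|y|<\frac12$, let $\pi_y$ be the projection onto $\mathbb S^d$ along rays from $y$. It fixes $\mathbb S^d$. It satisfies $|\nabla\pi_y(v)|\lesssim|v-y|^{-1}$, and $|\pi_y(v)-u|\lesssim|v-u|$ for all $u\in\mathbb S^d$.

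Since $d+1\ge3$, the integral $\int_{|y|<1/2}|v-y|^{-2}dy$ is bounded uniformly in $v$. By Fubini there is $y$ such that $\hat m=\pi_y\circ v$ is in $H^1$ and $\int_D|\nabla\hat m|^2\lesssim\int_D|\nabla v|^2$. The vector $(wp,\chi)$ is within $w^2|p|^2$ of $\mathbb S^d$, so (4) also holds for $\hat m$. Moreover $\hat m=m$ on $\Omega\setminus D$.

Let $\hat B=\tilde B+1_D((\chi-f)\mathbf e+K)$ in $U$ and $\hat B=B$ elsewhere. Put $\hat h=\hat B-1_\Omega\hat m$ and repeat the modification periodically. This gives a competitor. In $D$,
$$\hat h=\tilde B-(wp,f)+K+\big((wp,\chi)-\hat m\big).$$
Apply minimality, and then the triangle inequality in $L^2$ to $(Q^{-1/2}\nabla\hat m,Q^{1/2}\hat m',\hat h)$. By (3), the main part $(0,Q^{1/2}wp,\tilde B-(wp,f))$, together with $\tilde B$ on $U\setminus D$, has squared norm $\mathcal M$. The remainder has squared norm $\lesssim\mathcal E$. $\square$

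The same construction on $S_L\times(0,T)$, with $f=0$, $p=0$, $\tilde B=0$ and the constant $\mathbf e$ in place of $m$, gives the known global bound
$$\mu(S_L\times\mathbb R)\lesssim L^dT^{1/3}.\tag{5}$$

**Lemma 4.** *For $\xi=\xi(x)\in C_c^\infty(\mathbb R^d;\mathbb R^d)$,*
$$\Big|\int_\Omega(h'-\kappa B')\cdot\xi\Big|\lesssim\int_\Omega\big(e|\xi|+\sqrt e\,|\nabla\xi|\big).\tag{6}$$
*For $\rho>0$ and $0<\theta\le\frac12$,*
$$\mu\big(S_{\theta\rho}(a)\times(-\theta\rho,0)\big)\lesssim\theta^{d+1}\mu\big(S_\rho(a)\times(-\rho,0)\big)+\mu\big(S_\rho(a)\times(0,\rho)\big).\tag{7}$$

*Proof.* Keep $B$ fixed and vary $m$ through $(m+s\xi)/|m+s\xi|$, with $\xi$ periodised. The first variation gives
$$\int_\Omega(Qm'-h')\cdot\xi=\int_\Omega\Big[\big(Q^{-1}|\nabla m|^2+Q|m'|^2-h\cdot m\big)\,m'\cdot\xi-Q^{-1}\nabla m':\nabla\xi\Big].$$
Since $|h||m'|\lesssim e$ and $\kappa B'-h'=w(Qm'-h')$, this proves (6).

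Write $h=\nabla u$, so that $u$ is harmonic for $z<0$. Let $u_1$ be harmonic in $S_\rho(a)\times(-\rho,0)$ with the boundary values of $u(x,-z)$. Its Dirichlet energy is at most the last term in (7). The function $u-u_1$ vanishes on $\{z=0\}$, so it extends harmonically by reflection. The interior gradient estimate for $u-u_1$ gives (7). $\square$

## 4. A Liouville theorem for blow-up limits

Consider a sequence of minimisers and of scales $\ell$ and $t\le T$. All parameters may vary, and we suppress the index. Assume that
$$\varepsilon:=\ell/t\to0,\qquad\ell/t^{2/3}\to\infty,\qquad L/\ell\to\infty.\tag{8}$$
In particular $\ell,t\to\infty$. Put $E_0=\ell^{d+2}/t=\varepsilon\ell^{d+1}$, and define
$$e^*(x,z)=\varepsilon^{-2}e(\ell x,tz),\qquad b(x,z)=(\varepsilon^{-1}B',B_z)(\ell x,tz).$$
Then $\operatorname{div}b=0$, and integrals of $e^*$ are energies in units of $E_0$.

**Proposition 5.** *Assume (8) and $\sup_a\mu(S_\ell(a)\times(-\ell,t))\le C_0E_0$. Along a subsequence, $\kappa\to\kappa_\infty$ and there is $G=G(x)$, with $\|G\|_\infty\le C(d,Q_0,C_0)$, such that*
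$$b'\to G\ \text{ in }L^2,\qquad e^*\to\kappa_\infty|G|^2\ \text{ in }L^1$$
*on $S_R\times(0,\frac23)$ for every $R$.*

*Proof.* Here constants in $\lesssim$ may depend on $C_0$. The symbols $O$ and $o$ refer to the sequence, with all other choices fixed. We pass to subsequences freely.

**Step 1: weak limits.** We may assume that $b'$ converges weakly in $L^2_{\rm loc}(\mathbb R^d\times[0,1])$, and that $e^*\rightharpoonup\mu_\infty$ as measures on this set. By Fatou's lemma, with weight $\exp(-|x|)$, choose $\tau\in(\frac23,1)$ such that $\mu_\infty(\{z=\tau\})=0$ and $e^*(\cdot,\tau)$ is bounded in $L^1_{\rm loc}$. Write
$$b_z(x,\tau)=b_1(x)+j(x),\qquad b_1(x)=m_z(\ell x,\tau t),\quad j(x)=h_z(\ell x,\tau t).$$
Then $|b_1|\le1$, and $j=O(\varepsilon)$ in $L^2_{\rm loc}$. Let $G$ be the weak limit of $\tau^{-1}\int_0^\tau b'\,dz$. It satisfies $\sup_a\int_{S_1(a)}|G|^2\lesssim1$.

Test $\operatorname{div}b=0$ on $\{-\varepsilon<z<\tau\}$ with
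$$\varphi(x)\min(1,1+z/\varepsilon),\tag{9}$$
where $\varphi\in C_c^\infty$. For $z<0$ we have $e^*=|b'|^2+\varepsilon^{-2}b_z^2$, so that region contributes $O(\sqrt\varepsilon)$. Hence $b_1\overset{*}{\rightharpoonup}-\tau\operatorname{div}G$, and so $|\operatorname{div}G|\le\frac32$. A cutoff of unit width then shows that for every cube $P$ of side $r\ge1$,
$$\lim|\langle b_1\rangle_P|\lesssim1/r.\tag{10}$$

Define a measure on $\mathbb R^d$ by
$$\nu(A)=\mu_\infty(A\times[0,\tau])-\kappa_\infty\tau\int_A|G|^2.$$
It is the weak limit of the functions
$$\int_0^\tau\big[(e^*-\kappa|b'|^2)+\kappa|b'-G|^2\big]dz,\tag{11}$$
in which both terms are nonnegative. Also $\nu(S_R)\lesssim R^d$ for $R\ge1$.

**Claim.** Let $n\in\mathbb N$, let $R\ge R_0(n)$ be large, and let $\Theta>\nu(S_{3R})$. Then there is $\Phi\in H^1(S_R)$ with
$$\nu(S_R)+\int_{S_R}|G-\nabla\Phi|^2\lesssim\Theta/n.\tag{12}$$

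The claim implies the proposition. For a large fixed $n$ it gives $\nu(S_R)\le3^{-d-1}\nu(S_{3R})$ for all large $R$. Iterating and using $\nu(S_R)\lesssim R^d$, we get $\nu=0$. The stated convergences then follow from (11). Letting $\Theta\to0$ in (12) shows that $G$ is curl-free, and (1) bounds $G$.

We prove the claim by constructing a competitor.

**Step 2: the lateral boundary.** By (11), Fubini and Fatou, there is $\rho\in(R,2R)$ with $\mu_\infty(\partial S_\rho\times[0,1])=0$ such that, along a subsequence,
$$\int_{\partial S_\rho\times(0,\tau)}|b'-G|^2\lesssim\frac\Theta R,\qquad\int_{\partial S_\rho\times(-\varepsilon,\tau)}e^*\lesssim R^{d-1}.\tag{13}$$
Let $g=b'\cdot\mathbf n$ on $\partial S_\rho\times(0,\tau)$, and let $\bar g$ be its mean in $z$. Since $G$ does not depend on $z$,
$$\int(g-\bar g)^2\lesssim\min(\Theta/R,\,R^{d-1}).\tag{14}$$

**Step 3: the exterior.** This step uses the original variables. Put $\alpha=1/(d+1)$. Averaging with respect to $d\lambda/\lambda$, choose $\lambda\in(\varepsilon^\alpha\ell,\varepsilon^{\alpha/2}\ell)$ with
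$$\lambda\int_{S_{\rho\ell}\times\{-\lambda\}}|B|^2=O\big(E_0/|\log\varepsilon|\big).$$
Let $U=S_{\rho\ell}\times(-\lambda,\tau t)$. By (13) and $\lambda/\ell\to0$,
$$\lambda\int_{\partial U\cap\{z<0\}}|B|^2=o(E_0).$$

Tile $U\cap\{z<0\}$ by one layer of boxes with sides comparable to $\lambda$. In each box, let $\tilde B$ be the harmonic gradient with the following normal flux:

- that of $B$ on faces lying in $\partial U$;
- zero on the other lateral faces;
- on the top face, the constant that makes the total flux vanish.

Then $\int_{U\cap\{z<0\}}|\tilde B|^2=o(E_0)$. The flux $b_0(x)=\tilde B_z(\ell x,0)$ satisfies
$$\|b_0\|_\infty^2=o(E_0\lambda^{-d-1})=o(1).$$

**Step 4: the interior.** We return to rescaled variables. Solve
$$-\tau\Delta\Psi=b_1+j-b_0\ \text{ in }S_\rho,\qquad\partial_{\mathbf n}\Psi=\bar g.$$
This is solvable because $B$ has zero total flux through $\partial U$. The data are bounded in $L^2(S_\rho)\times L^2(\partial S_\rho)$, so by compactness $\nabla\Psi\to\nabla\Phi$ strongly in $L^2$, for some $\Phi$.

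Test with (9) on $S_\rho\times(-\varepsilon,\tau)$, now for $\varphi\in C^\infty(\bar S_\rho)$. By (13), the exterior part of the lateral boundary also contributes $O(\sqrt\varepsilon)$. We obtain $\int\nabla\Phi\cdot\nabla\varphi=\int G\cdot\nabla\varphi$, and therefore
$$\int_{S_\rho}|G|^2-\int_{S_\rho}|\nabla\Phi|^2=\int_{S_\rho}|G-\nabla\Phi|^2.\tag{15}$$

Split $S_\rho$ into $n^d$ cubes $P$ of side $r=\rho/n$. On each $P\times(0,\tau)$ we apply Lemma 2. We take $\gamma=g-\bar g$ on $\partial P\cap\partial S_\rho$, $\gamma=0$ on the other faces, and
$$V=(\zeta(z)-z/\tau)\,j(x),\qquad\zeta(z)=\big(1-(\tau-z)/\varepsilon\big)_+ .$$
By (10) and (14),
$$|\langle b_1\rangle_P|\lesssim n/R+o(1),\qquad|q|\lesssim n^{(d+1)/2}/R+o(1).$$
So the hypotheses hold for $R\ge R_0(n)$, far enough along the sequence. Since $\int|\partial_zV|^2=O(\varepsilon)$, we obtain $f$ and $Y$ on $S_\rho\times(0,\tau)$ with
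$$\int|Y|^2\lesssim\Theta/n+o(1),\qquad\int_0^\tau Y\,dz=0,\qquad\int|\partial_zf|^2=O(1).$$

The field $\tilde b=(\nabla\Psi+Y,\ f+\zeta j)$ is divergence-free. Its lateral flux is $g$. Its vertical component is $b_0$ at $z=0$ and $b_1+j$ at $z=\tau$. Scaled back, it extends $\tilde B$ to a divergence-free field in $U$ with the normal trace of $B$.

**Step 5: comparison.** Apply Lemma 3 with this $\tilde B$, with $f$ scaled back, and with $p(x)=\varepsilon\Gamma(x/\ell)$ for a fixed smooth field $\Gamma$. All error terms are $o(E_0)$:

- $\mathcal R(f)=O(\ell^dt^{1/3})$, which is $o(E_0)$ by (8);
- $\mu(N)=o(E_0)$, because $\mu_\infty$ does not charge the top and lateral faces;
- $\int(|p|^4+|\nabla p|^2)=O((\varepsilon^2+\ell^{-2})E_0)$.

In the main term, $\varepsilon^{-2}\int\zeta^2j^2=O(\varepsilon)$, and $Y$ is orthogonal to $\nabla\Psi$. Therefore
$$\mu_\infty(S_\rho\times[0,\tau])\le\kappa_\infty\tau\int_{S_\rho}|\nabla\Phi|^2+C\frac\Theta n+C\int_{S_\rho}|\nabla\Phi-\Gamma|^2.$$
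Let $\Gamma\to\nabla\Phi$ in $L^2$ and use (15). This gives (12). $\square$

## 5. Columns of full height

To start the iteration we need the optimal bound in columns of width $T^{2/3}$. We first reach width $T$.

**Lemma 6.** *For all $a$, we have $\mu(S_T(a)\times(-T,2T))\lesssim T^{d+1/3}$.*

*Proof.* Let $U_R=S_R(a)\times(-R/2,R/2)$ and $y(R)=R^{-d}\mu(U_R)$. Suppose that $MT\le R\le L/2$, where $M$ is large, and put $J=\mu(U_{2R})$. In this proof, $o(1)$ tends to zero as $M\to\infty$, uniformly in everything else.

Choose $\rho\in(R,2R)$ with $\int_{\partial U_\rho}e+\mu(N)\lesssim J/R$, where $N$ is the layer of Lemma 3 for $U=U_\rho$ and $t=T$. The faces of $U$ that meet $\Omega$ have horizontal normals, so $g=B\cdot\mathbf n$ satisfies $\int_{\partial U}g^2\lesssim J/R$. Let $\phi$ be harmonic in $U$, with mean zero and $\partial_{\mathbf n}\phi=g$. Then $\int_U|\nabla\phi|^2\lesssim J$.

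On a fixed cube, the map $g\mapsto\phi$ is compact from $L^2$ of the boundary to $H^1$. Compact subsets of $L^2$ are uniformly square integrable. Hence, with $Z=\{-T<z<2T\}$,
$$\int_{U\cap Z}|\nabla\phi|^2+\frac1R\int_{\partial U\cap Z}\phi^2=o(1)J.\tag{16}$$

Let $\bar\phi(x)$ be the mean of $\phi(x,\cdot)$ over $(-T,2T)$, and put
$$\tilde\phi=\phi+\big(1-\operatorname{dist}(z,[0,T])/T\big)_+(\bar\phi-\phi).$$
By Poincaré's inequality in $z$, (16) also holds for $\tilde\phi$. Moreover $\tilde\phi=\phi$ outside $Z$, and $\partial_z\tilde\phi=0$ in $\Omega$. Since $\int_U|m'|^2\lesssim J$, the following identities hold up to errors $o(1)J$:
$$\int_U|\nabla\phi|^2=\int_{\partial U}g\tilde\phi=\int_U\big(h\cdot\nabla\tilde\phi+m'\cdot\nabla'\tilde\phi\big)=\int_Uh\cdot\nabla\phi.$$

Lemma 3 with $\tilde B=\nabla\phi$, $f=0$ and $p=0$ gives, for any $\eta>0$,
$$\mu(U)\le\int_U|\nabla\phi|^2+\eta J+C_\eta\big(R^dT^{1/3}+J/R\big).$$
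Combining the last two displays, for $M\ge M(\eta)$ we get
$$\int_U\big(e-|h|^2+|h-\nabla\phi|^2\big)\le2\eta J+C_\eta R^dT^{1/3}.$$
Since $\phi$ is harmonic, for $\theta\le\frac12$ this yields
$$\mu(U_{\theta R})\le C(\theta^{d+1}+\eta)J+C_\eta R^dT^{1/3}.$$
Fix $\theta$, then $\eta$, then $M$, so that
$$y(\theta R)\le\tfrac12y(2R)+CT^{1/3}.$$
By (5), this also holds for $R>L/2$, and $\sup_{R\ge\theta MT}y(R)$ is finite. Taking the supremum and absorbing, we find that it is $\lesssim T^{1/3}$. The lemma follows by inclusion. $\square$

**Lemma 7.** *For all $a$ and $T^{2/3}\le\ell\le T$, we have $\mu(S_\ell(a)\times(-\ell,T))\lesssim\ell^dT^{1/3}$.*

*Proof.* Define the interior and exterior energies per unit area by
$$I(\rho)=\rho^{-d}\sup_a\mu\big(S_\rho(a)\times(0,T)\big),$$
$$X(\rho)=\rho^{-d}\sup_a\mu\big((S_\rho(a)\times(-\rho,T+\rho))\setminus\Omega\big).$$
The function $I$ is continuous, and $I(\rho')\le2^dI(\rho)$ for $\rho'\ge\rho$ by covering.

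By (7) at both surfaces, there is a fixed $\theta$ with $X(\theta\rho)\le\frac12X(\rho)+CI(\rho)$ for $\rho\le T$. Iterate this from $\rho=T$. Together with Lemma 6 and (5), we obtain for $\rho\le T$
$$X(\rho)\lesssim T^{1/3}+I(\rho),\qquad I(\rho)\lesssim\Big(1+\frac{\min(T,L)}\rho\Big)^dT^{1/3}.\tag{17}$$
It therefore suffices to prove $I(T^{2/3})\lesssim T^{1/3}$.

**Step 1: blow-up.** Suppose that $I(T^{2/3})/T^{1/3}\to\infty$ along a sequence of minimisers. By (17), $T\to\infty$ and eventually $I(T)<T$. So there is $\ell\in(T^{2/3},T)$ with $I(\ell)=\ell^2/T$.

By inclusion, $I(T^{2/3})\le(\ell/T^{2/3})^{d+2}T^{1/3}$, so $\ell/T^{2/3}\to\infty$. Then (17) forces $\min(T,L)/\ell\to\infty$. Thus Proposition 5 applies with $t=T$, at both surfaces. We place the origin at a centre attaining $I(\ell)$. The two limits agree on the overlap $\frac13<z<\frac23$, and so
$$\kappa_\infty\int_{S_1}|G|^2=1.\tag{18}$$
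We will contradict this by showing $G=0$.

**Step 2: one dyadic scale.** Let $\bar h$ and $\bar B$ be the means of $h'$ and $B'$ over $z\in(0,T)$. The field $\bar h$ is curl-free. Let $\varphi$ be a radial mollifier supported in $\{|x|<\frac18\}$, and write $\varphi_\rho=\rho^{-d}\varphi(\cdot/\rho)$. Since $\varphi_2-\varphi_1$ is radial with mean zero, it equals $\Delta\psi$ for some $\psi\in C_c^\infty(S_1)$. Hence
$$(\varphi_{2\rho}-\varphi_\rho)*\bar h=\rho^2\nabla\psi_\rho*\operatorname{div}\bar h.$$

Fix $s\in(0,1)$; constants may now depend on $s$. For $s\ell\le\rho\le T$ we have $I(\rho)\lesssim\varepsilon^2T$. By (6), replacing $\bar h$ by $\kappa\bar B$ on the right produces an error $\lesssim\varepsilon^2+\varepsilon/\rho$.

Next, test $\operatorname{div}B=0$ with translates of $\rho^2\partial_i\psi_\rho(x)\,(1-\operatorname{dist}(z,[0,T])/\rho)_+$. This gives
$$|\rho^2\nabla\psi_\rho*\operatorname{div}\bar B|\lesssim T^{-1}\big(\rho X(\rho)\big)^{1/2}.$$
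With (17), we conclude that
$$\|(\varphi_{2\rho}-\varphi_\rho)*\bar h\|_\infty\lesssim\Big(\frac\rho T\Big)^{1/2}\min\Big\{\varepsilon,\Big(\frac T\rho\Big)^{d/2}T^{-1/3}\Big\}+\varepsilon^2+\frac\varepsilon\rho.$$

**Step 3: summation.** Sum over $\rho=2^is\ell\le T$, $i\ge0$. Since $T^{-1/3}=o(\varepsilon)$, the first term sums to $o(\varepsilon)$ by dominated convergence, indexing the scales downwards from $T$. The other two terms sum to
$$O\big(\varepsilon^2|\log\varepsilon|+\varepsilon/\ell\big)=o(\varepsilon).$$
At the final scale $\rho\in(T,2T]$, Lemma 6 gives $|\varphi_\rho*\bar h|\lesssim T^{-1/3}=o(\varepsilon)$.

Hence $\varphi_{s\ell}*\bar h=o(\varepsilon)$ uniformly. By (6), also $\varphi_{s\ell}*\bar B=o(\varepsilon)$. In the limit, $\varphi_s*G=0$ for every $s$. So $G=0$, contradicting (18). $\square$

## 6. Proof of Theorem A

**Upper bound.** Let $\mathcal H(\ell,t)$ be the statement
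$$\mu\big(S_\ell(a)\times(-\ell,t)\big)\le\ell^{d+2}/t\qquad\text{for all }a.$$
We claim that there are $\theta\in(0,\frac12]$ and $M\ge1$, depending only on $d$ and $Q_0$, such that
$$\mathcal H(\ell,t)\implies\mathcal H(\theta\ell,\theta^{3/2}t)\tag{19}$$
whenever $t\le T$ and $Mt^{2/3}\le\ell\le\min(t,L)/M$.

Fix $\theta$ and suppose that no $M$ works. After translations, there is a sequence satisfying (8) and $\mathcal H(\ell,t)$ for which
$$\mu\big(S_{\theta\ell}\times(-\theta\ell,\theta^{3/2}t)\big)>\theta^{d+1/2}E_0.$$
Apply Proposition 5 with $C_0=1$. The part of this energy in $\{z>0\}$ is at most $(C\theta^{d+3/2}+o(1))E_0$. The $L^1$ convergence of $e^*$ also gives $\mu(S_\ell\times(0,\ell))=o(E_0)$. So by (7), the part in $\{z<0\}$ is at most $(C\theta^{d+1}+o(1))E_0$. Since $C$ does not depend on $\theta$, this is a contradiction for small $\theta$. This proves (19).

Put $t_i=\theta^{3i/2}T$ and $\ell_i=\Lambda t_i^{2/3}$, where $\Lambda\ge M$ and $\Lambda^2$ exceeds the constant in Lemma 7. Assume $T\ge(M\Lambda)^3$ and $L\ge M\Lambda T^{2/3}$. Lemma 7 gives $\mathcal H(\ell_0,t_0)$. By (19), $\mathcal H(\ell_i,t_i)$ holds up to and including the first index with $t_i<(M\Lambda)^3$.

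Every $t\in[1,T]$ satisfies $t\le t_i\lesssim t$ for one of these indices. Covering by cubes of side $\ell_i$ gives
$$\mu\big(S_\ell(a)\times(-t^{2/3},t)\big)\lesssim\ell^dt^{1/3}\qquad(1\le t\le T,\ \ell\ge t^{2/3}).\tag{20}$$

**Middle inequality.** Since $|m|=1$, we have $|\nabla m_z|\le|m'||\nabla m|\le e/2$.

**Lower bound.** Let $s=\Lambda_1t^{2/3}$ with $\Lambda_1\ge1$. Take $0\le\psi\in C_c^\infty(S_s(a))$ with $\int\psi=1$ and $\psi+s|\nabla\psi|\lesssim s^{-d}$. Test $\operatorname{div}B=0$ below height $z$ with $\psi$, cut off linearly between heights $0$ and $-t^{2/3}$. By (20) and Cauchy–Schwarz, for almost every $z\in(0,t)$,
$$\Big|\int\psi B_z(\cdot,z)\Big|\lesssim\Lambda_1^{-1}+t^{-1/6}.$$
On each slice, the inequality $1\le|m'|^2+|m_z|$ and Poincaré's inequality give
$$1\le\int\psi\big(|m'|^2+|h_z|\big)+\Big|\int\psi B_z\Big|+Cs^{1-d}\int_{S_s(a)}|\nabla'm_z|.$$
Average over $z\in(t/2,t)$. By (20), the first term contributes $\lesssim t^{-1/3}$. Fixing $\Lambda_1$ large and taking $t$ large, we get
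$$\int_{S_s(a)\times(t/2,t)}|\nabla'm_z|\gtrsim s^{d-1}t\gtrsim s^dt^{1/3}.$$
For $\ell\ge s$, the cube $S_\ell(a)$ contains $\gtrsim(\ell/s)^d$ disjoint cubes of side $s$. Summing over them completes the proof. $\square$

## 7. Proof of Theorem B

Now $(m,h)$ minimises the reduced energy. Put $H(x,z)=\int_0^zh(x,s)\,ds$, so that $\operatorname{div}H=-m$. By minimality, $h$ is curl-free in $x$. Also $H(\cdot,T)=0$, since otherwise subtracting $H(\cdot,T)/T$ from $h$ would lower the energy.

Extend $H$ periodically or by reflection. Theorem RR and (1), with $s=z^{2/3}$, give
$$|H(x,z)|\le C_1z^{2/3}.\tag{21}$$
In particular $|\langle m(\cdot,z)\rangle_P|\lesssim z^{2/3}/r$ for boxes $P$ with sides at least $r$.

Fix $t\le T$ and let $r=C_2t^{2/3}$, where $C_2$ is a large dimensional constant. Let $S=S_\ell(a)\subset S_L$ with $\ell\ge5r$. By Theorem RR, covering and Fubini, there are concentric cubes $S^\pm$, with sides $\ell^+\in(\ell-r,\ell)$ and $\ell^-\in(\ell-4r,\ell-3r)$, such that
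$$\int_{\partial S^\pm\times(0,t)}|h|^2\lesssim\ell^{d-1}t^{1/3},\qquad E\big((S\setminus S^-)\times(0,t)\big)\lesssim\ell^{d-1}t.\tag{22}$$
Let $\Sigma=S^+\setminus\overline{S^-}$ be the collar between them.

**Lemma 8.** *Let $g$ be a function on $\partial\Sigma\times(0,t)$ with*
$$\int_0^tg\,dz=H(\cdot,t)\cdot\mathbf n,\qquad\Big|\int_0^zg\Big|\le C_1t^{2/3},\qquad\int g^2\le2\int(h\cdot\mathbf n)^2.$$
*Then there is a configuration in $\Sigma\times(0,t)$ with lateral flux $g$, bottom trace $0$ and top trace $m(\cdot,t)$. Its energy, including any jumps across $\partial\Sigma$, is $\lesssim\ell^{d-1}t$.*

*Proof.* Put $\bar h=H(\cdot,t)/t$, so that $|\bar h|\lesssim t^{-1/3}$. Tile $\Sigma$ by boxes with sides in $[r,2r]$. On each box apply Lemma 2 with $b_0=0$, $b_1=m(\cdot,t)$ and $V=0$. Take $\gamma=g-\bar h\cdot\mathbf n$ on faces in $\partial\Sigma$, and $\gamma=0$ on the others. Both $|q|$ and $|\langle b_1\rangle_P|$ are at most a dimensional multiple of $t^{2/3}/r$, so the hypotheses hold if $C_2$ is large.

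Round the resulting $f$ by Lemma 1(a). The pair $(\chi,\bar h+Y+K')$ has the required traces. By (22), its energy, including jumps across faces of the boxes, is
$$\lesssim|\Sigma|t^{1/3}+r\int\gamma^2\lesssim\ell^{d-1}t.\qquad\square$$

**Proof of (i).** Let $\mathcal N(\ell)$ be the minimal energy on $S_\ell\times(0,T)$ with zero lateral flux. Take $t=T$ and $A=S\times(0,T)$. Since $H(\cdot,T)=0$, Lemma 8 allows $g=0$ on one of $\partial S^\pm$ and $g=h\cdot\mathbf n$ on the other.

With $g=0$ on $\partial S^+$, we extend the restriction of $(m,h)$ to $S^-$ to a zero-flux configuration on $S^+$. With $g=0$ on $\partial S^-$, we insert a zero-flux minimiser on $S^-$ into $(m,h)$. Using (22), these two constructions give
$$\mathcal N(\ell^+)-C\ell^{d-1}T\le E(A)\le\mathcal N(\ell^-)+C\ell^{d-1}T.$$
The dilation $(m(x/\lambda,z),\lambda h(x/\lambda,z))$ multiplies $W$ by $\lambda^{d-1}$ and $F$ by $\lambda^{d+2}$. Since $\mathcal N(\ell)\lesssim\ell^dT^{1/3}$, it follows that $|\mathcal N(\ell^\pm)-\mathcal N(\ell)|\lesssim\ell^{d-1}T$. Hence
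$$|E(A)-\mathcal N(\ell)|\lesssim\ell^{d-1}T.\tag{23}$$

Apply (23) to a zero-flux minimiser on a much larger cube $S_{L'}$, and sum over $\lfloor L'/\ell\rfloor^d$ disjoint subcubes of side $\ell$. Walls on their faces contribute $O(\ell^{d-1}T)$ per cube, and Theorem RR controls the uncovered strip. We get
$$\Big|\frac{\mathcal N(L')}{L'^d}-\frac{\mathcal N(\ell)}{\ell^d}\Big|\lesssim\frac T\ell+T^{1/3}\frac\ell{L'}.$$
Let $L'\to\infty$. It follows that $\mathcal N(\ell)/\ell^d$ converges as $\ell\to\infty$, with error $O(T/\ell)$. By scaling, the limit is $c_*T^{1/3}$, and $c_*>0$ by Theorem RR. Together with (23), this proves the first estimate.

The zero-flux configuration on $S^+$ built above has wall and field energies $W(A)$ and $F(A)$, up to $O(\ell^{d-1}T)$. Dilate it by $\lambda\in[\frac12,2]$ and compare with $\mathcal N(\lambda\ell^+)=\lambda^dE(A)+O(\ell^{d-1}T)$. This gives
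$$(\lambda^{-1}-1)W(A)+(\lambda^2-1)F(A)\ge-C\ell^{d-1}T.$$
The choices $\lambda=1\pm(T^{2/3}/\ell)^{1/2}$ yield $|W(A)-2F(A)|\lesssim(T^{2/3}/\ell)^{1/2}E(A)$. This is the second estimate.

**Proof of (ii).** Put $n=\min\{(\ell/t^{2/3})^{3/7},\,T/t\}$. By Theorem RR it suffices to show
$$|W(A)-F(A)|\lesssim n^{-2/3}\ell^dt^{1/3},\tag{24}$$
and we may assume that $n$ is large. Let $t_1=nt\le T$. Then $\ell\ge n^{5/3}t_1^{2/3}$, so we can choose $S^\pm$ for the height $t_1$.

Let $\lambda=1\pm n^{-2/3}$. Let $\zeta$ be the increasing bijection of $[0,t_1]$ that is affine on $[0,\lambda t]$ and on $[\lambda t,t_1]$, with $\zeta(\lambda t)=t$. In $S^-\times(0,t_1)$, replace $(m,h)$ by
$$\big(m(x,\zeta(z)),\ \zeta'(z)h(x,\zeta(z))\big).$$
Its flux on $\partial S^-$, together with the original flux on $\partial S^+$, satisfies the hypotheses of Lemma 8 by (21). Filling the collar therefore gives a competitor, at a cost
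$$\lesssim\ell^{d-1}t_1\le n^{-4/3}\ell^dt^{1/3}.$$
On $(\lambda t,t_1)$ we have $\zeta'=1+O(n^{-5/3})$. So the energy of the upper part changes by
$$O\big(n^{-5/3}\ell^dt_1^{1/3}\big)=O\big(n^{-4/3}\ell^dt^{1/3}\big).$$
With $A^-=S^-\times(0,t)$, minimality now gives
$$(\lambda-1)W(A^-)+(\lambda^{-1}-1)F(A^-)\ge-Cn^{-4/3}\ell^dt^{1/3}.$$
The two choices of sign yield (24) for $A^-$. Finally, Theorem RR gives
$$E(A\setminus A^-)\lesssim\ell^{d-1}t_1^{2/3}t^{1/3}\le n^{-5/3}\ell^dt^{1/3}.$$
This proves (24). $\square$
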